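\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bc}{\mathbf{c}}

\begin{document}

\title{Central limit theorem for linear eigenvalue statistics of directed random graphs. Diluted and sparse regimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the complex eigenvalues of the directed Erd\H{o}s--R\'enyi graph with $n$ vertices and mean degree $p$. For $C^2$ test functions that are harmonic near the origin, we prove a central limit theorem for linear eigenvalue statistics on the scale $(n/p)^{1/2}$. It holds when $p\to\infty$ arbitrarily slowly, $p\le n^{1/100}$, and also when $p$ is a large constant. In the first regime the variance is the fourth cumulant term of the variance for dense non-Hermitian matrices. The proof includes a bound on the least singular value whose exceptional probability is $O(n^{-1}\log^2n)$ even for bounded $p$.
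\end{abstract}

\section{Introduction}

Join each ordered pair of distinct vertices of $\{1,\dots,n\}$ by a directed edge, independently with probability $p/n$. The normalized adjacency matrix $\cA=\{a_{ij}\}$ has zero diagonal and independent entries
\begin{equation}\label{A}
a_{ij}=\begin{cases}p^{-1/2},&\text{with probability }p/n,\\0,&\text{with probability }1-p/n,\end{cases}\qquad i\ne j.
\end{equation}
We call the regime \emph{diluted} if $p=p_n\to\infty$ and \emph{sparse} if $p$ is fixed. The eigenvalues $\lambda_j$ of $\cA$ are complex, and our subject is the linear statistic
\[
\mathcal N_n[\varphi]=\sum_{j=1}^n\varphi(\lambda_j).
\]

For undirected graphs the fluctuations of such sums were found by Shcherbina and Tirozzi, in \cite{ST10} for the sparse regime and in \cite{ST12} for the diluted one. The method of \cite{ST12}, which develops that of \cite{Sh}, has two steps. A martingale inequality bounds the variance of a resolvent functional by the effect of deleting one vertex. This bound is then integrated over the spectral parameter, and it carries the central limit theorem (CLT) from a convenient class of statistics to general test functions.

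For directed graphs even the law of large numbers is recent. The circular law for matrices with few nonzero entries was proved under successively weaker conditions in \cite{TV,BR}, and for all $p\to\infty$ by Rudelson and Tikhomirov \cite{RT}. For fixed $p$, the existence of a limiting eigenvalue distribution is due to Sah, Sahasrabudhe and Sawhney \cite{SSS}. Recent work treats the spectral edge \cite{CZ} and the eigenvectors \cite{AT}.

Fluctuations are understood for dense matrices. See \cite{RS} for analytic test functions, \cite{RV} for the Ginibre ensemble, and Cipolloni, Erd\H{o}s and Schr\"oder \cite{CES1,CES2} for the general case. For matrices like (\ref{A}), the fluctuation results known to us concern traces of powers of $\cA$, which count short cycles \cite{Co,JR}. We know of no CLT for a non-analytic test function in the regimes considered below.

In this paper we prove such a CLT by the method of \cite{ST12}, applied to Girko's Hermitization \cite{Gi}. The difficulty is that smoothness of $\varphi$ no longer suppresses the contribution of small imaginary parts $\eta$ of the spectral parameter. To reach the precision $o(n^{1/2})$, we need the variance bound for $\eta\ll n^{-1/2}$. We also need to control the least singular value outside an event of polynomially small probability.

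Let us fix the notation. We write $\xi^\circ=\xi-\E\xi$, and $\sigma_{\min}$ is the least singular value. For $0<\rho<1$ let $K=\{z\in\mathbb C:\rho\le|z|\le\rho^{-1}\}$. Let $\mathcal C_\rho$ be the space of real $C^2$ functions on $\mathbb C$ that vanish for $|z|\ge\rho^{-1}$ and are harmonic for $|z|<\rho$. It contains, for instance, the $C^2$ functions supported in $K$.

\begin{theorem}\label{t:1}
Let $p\to\infty$, $p\le n^{1/100}$, and $\varphi\in\mathcal C_\rho$ for some $\rho$. Then $(p/n)^{1/2}\mathcal N_n^\circ[\varphi]$ converges in distribution to a centered Gaussian variable with variance
\begin{equation}\label{V}
V[\varphi]=\Big(\frac1{2\pi}\int_0^{2\pi}\varphi(e^{i\theta})\,d\theta-\frac1\pi\int_{|z|<1}\varphi(z)\,d^2z\Big)^2.
\end{equation}
\end{theorem}

Expression (\ref{V}) is the coefficient of the fourth cumulant in the variance found in \cite{CES1,CES2}. The relation between diluted and Wigner matrices observed in \cite{ST12} thus has an exact non-Hermitian counterpart. If $V[\varphi]=0$, the theorem asserts convergence to zero.

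\begin{theorem}\label{t:2}
For each $\rho$ there is $p_0(\rho)$ such that for fixed $p\ge p_0(\rho)$ and $\varphi\in\mathcal C_\rho$, the variable $n^{-1/2}\mathcal N_n^\circ[\varphi]$ converges in distribution to a centered Gaussian variable. Its variance $V_p[\varphi]$ satisfies $\lim_{p\to\infty}pV_p[\varphi]=V[\varphi]$. In particular, it is positive for large $p$ if $V[\varphi]>0$.
\end{theorem}

Both theorems rely on the following estimate.

\begin{theorem}\label{t:3}
There are absolute constants $p_0,C$ with the following property. If $n\ge n_0(\rho)$ and $p_0\le p\le n^{1/100}$, then for all $z\in K$ outside a deterministic set of area at most $\exp(-\log^9n)$,
\[
\Pb\{\sigma_{\min}(\cA-z)\le\exp(-\log^{26}n)\}\le Cn^{-1}\log^2n.
\]
\end{theorem}

In the corresponding bound of \cite{RT} the exceptional probability is a negative power of $p$. That suffices for the circular law, but not for our purpose.

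We do not treat small fixed $p$, the range $p>n^{1/100}$, or test functions that are not harmonic near the origin. The origin is special, since for bounded $p$ a positive fraction of the eigenvalues vanish.

\section{Proofs}

Throughout, $n$ is large, $p_0(\rho)\le p\le n^{1/100}$, and
\[
\ell=\log n,\qquad\eta_n=n^{-3/5},\qquad\eta\in[\eta_n,1],\qquad z\in K.
\]
Constants $C$ depend only on $\rho$ unless stated otherwise. Put $Y=\cA-z$ and
\begin{gather*}
g=\eta(YY^*+\eta^2)^{-1},\quad h=\eta(Y^*Y+\eta^2)^{-1},\quad Q=Y^*(YY^*+\eta^2)^{-1},\\
L_\eta=\tfrac12\log\det(YY^*+\eta^2),\qquad L_0=\log|\det Y|.
\end{gather*}
We write $g_j=g_{jj}$, $h_j=h_{jj}$, $\langle x\rangle=n^{-1}\sum_jx_j$ and $m=\langle g\rangle=\langle h\rangle$. A prime marks the same objects for the matrix $\cA'$ with vertex $1$ deleted, with the convention $g'_1=h'_1=0$. Let $\br$ and $\bc$ be the first row and column of $\cA$ without the diagonal entry, and let $\E_1$ be the average over them. Let $\mathcal F_k$ be generated by $\{a_{ij}\}_{i,j\le k}$.

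We begin with the martingale bound in the form used in \cite{ST12}.

\begin{proposition}\label{p:1}
If $F(\cA)$ is invariant under relabeling of the vertices and $F'$ is any function of $\cA'$, then $\Var F\le n\E|F-F'|^2$.
\end{proposition}

\textit{Proof.} Let $\E_k$ average over row and column $k$. The martingale differences of $F$ are $\E\{F-\E_kF\,|\,\mathcal F_k\}$. Their second moments are at most $\E|F-\E_1F|^2\le\E|F-F'|^2$. $\square$

\medskip
The resolvent at $i\eta$ of $\bigl(\begin{smallmatrix}0&Y\\Y^*&0\end{smallmatrix}\bigr)$ is $\bigl(\begin{smallmatrix}ig&Q^*\\Q&ih\end{smallmatrix}\bigr)$. The Schur complement formula for the two indices of vertex $1$ gives
\begin{equation}\label{schur}
(g_1,h_1)=\frac{(B,A)}{AB+|\zeta|^2},\qquad 2(L_\eta-L'_\eta)=\log(AB+|\zeta|^2),
\end{equation}
where
\[
A=\eta+\br^Th'\br\ge\eta,\qquad B=\eta+\bc^Tg'\bc\ge\eta,\qquad\zeta=z+\br^TQ'\bc.
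\]
The two resolvents differ by a matrix of rank at most $2$ and norm at most $2/\eta$. Hence
\begin{equation}\label{rank}
\langle|g-g'|+|h-h'|\rangle\le4/(n\eta).
\end{equation}
Split $A=A_0+A_1$ into the diagonal and off-diagonal parts:
\[
A_0=\eta+\sum_jr_j^2h'_j=\eta+m'+\alpha,\qquad\alpha=\sum_j(r_j^2-n^{-1})h'_j.
\]
In the same way, $B=B_0+B_1$ and $B_0=\eta+m'+\beta$. Define
\[
\psi_0(x)=\min\{x^2,|x|^{3/2}\},\qquad\psi(x)=\min\{x^2,p^{1/2}|x|^{3/2}\}\le p^{1/2}\psi_0(x).
\]
Both functions satisfy $\psi(x+y)\le4\psi(x)+4\psi(y)$.

\begin{lemma}\label{l:1}
For real $x_j$ depending only on $\cA'$,
\begin{gather}
p\,\E_1\psi_0\Big(\sum_j(r_j^2-n^{-1})x_j\Big)\le C\langle\psi(x)\rangle,\label{e1}\\
\E_1A_1^2+\E_1B_1^2\le\frac{Cp^2m'}{n\eta},\label{e2}\\
\E\{|\zeta-z|^2\,|\,\cA',\br\}\le\frac{2pA}{n\eta},\qquad\E\{|\zeta-z|^2\,|\,\cA',\bc\}\le\frac{2pB}{n\eta}.\label{e3}
\end{gather}
\end{lemma}

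\textit{Proof.} We have $\Var\, r_j^2\le(pn)^{-1}$ and $\E|r_j^2-n^{-1}|^{3/2}\le Cp^{-1/2}n^{-1}$. For the terms with $|x_j|\le p$ use the second moment. For the others use the inequality $\E|\sum X_j|^{3/2}\le2\sum\E|X_j|^{3/2}$ for independent centered variables \cite{BE}. This proves (\ref{e1}).

By the Schwarz inequality, $A_1^2\le(\sum r_i)^2\sum_{j\ne k}r_jr_k|h'_{jk}|^2$. Also $\E\{(\sum r_i)^2r_jr_k\}\le Cp^2/n^2$ and $h'^2\le h'/\eta$. This gives (\ref{e2}), the term $B_1$ being symmetric.

Finally, $\E|w^T\bc|^2\le2p\|w\|^2/n$ for fixed $w$, while $Q'Q'^*\le h'/\eta$ and $Q'^*Q'\le g'/\eta$. This gives (\ref{e3}). $\square$

\medskip
The factors $A$ and $B$ in (\ref{e3}) are what allows us to go below $\eta=n^{-1/2}$. The denominator in (\ref{schur}) can be small only if $\zeta$ is far from $z$, and this is unlikely precisely when $A$ is small. Put
\[
W=\langle\psi(g)+\psi(h)\rangle,\qquad\Theta(a,b)=\frac{(b,a)}{ab+|z|^2}.
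\]

\begin{lemma}\label{l:2}
Uniformly in $z$ and $\eta$ the following hold.
\begin{enumerate}
\item[(a)] $\psi(g_1)+\psi(h_1)\le C+\varrho$, where $\varrho\ge0$ and $\E_1\varrho\le Cp^{-1/2}(1+W')$.
\item[(b)] $\Pb\{W+W'>C\}\le C\exp(-n^{1/20})$. In particular, $W$, $W'$, $m$, $m'$ have bounded expectations.
\item[(c)] $|(g_1,h_1)-\Theta(A_0,B_0)|\le Cn^{-1/50}$ with probability $1-O(n^{-1/50})$, and
\begin{equation}\label{typ}
\E\big|\log(AB+|\zeta|^2)-\log(A_0B_0+|z|^2)\big|^k\le Cn^{-1/50}\ell^k,\qquad k=2,3.
\end{equation}
\end{enumerate}
\end{lemma}

\textit{Proof.} (a) Suppose first that $|\zeta-z|\le\rho/2$. Then $g_1\le\min\{1/A,4B/\rho^2\}$. If $m'\ge1+2|\alpha+A_1|$, then $A\ge1$. Otherwise $B\le2+2|\alpha+A_1|+|\beta+B_1|$. In both cases
\[
\psi(g_1)\le C\big(1+\psi(\alpha)+\psi(\beta)+A_1^2+B_1^2\big).
\]
By (\ref{e1}), (\ref{e2}) and $m'\le1+W'$, the last four terms have $\E_1$-mean at most $Cp^{-1/2}(1+W')$.

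On the complementary event use $g_1\le1/A$ and average over $\bc$ first. By (\ref{e3}),
\[
\E_1\{\psi(g_1)\mathbf 1_{|\zeta-z|>\rho/2}\}\le\E_1\Big\{\frac{p^{1/2}}{A^{3/2}}\cdot\frac{CpA}{n\eta}\Big\}\le\frac{Cp^{3/2}}{n\eta^{3/2}}\le Cp^{-1/2}.
\]
The argument for $h_1$ is symmetric.

(b) On $[0,1/\eta]$ the function $\psi$ has Lipschitz constant at most $2(p/\eta)^{1/2}$. So (\ref{rank}) gives $|W-W'|\le\varepsilon:=8p^{1/2}n^{-1/10}$. Choose $p_0(\rho)$ so large that (a) yields $\E_1\{\psi(g_1)+\psi(h_1)\}\le C+W'/2$. With $\lambda=1/(10\varepsilon)$, symmetry gives
\begin{align*}
\E\{We^{\lambda W}\}&=\E\{(\psi(g_1)+\psi(h_1))e^{\lambda W}\}\le e^{1/10}\,\E\{(C+W'/2)e^{\lambda W'}\}\\
&\le e^{1/5}\,\E\{(C+1+W/2)e^{\lambda W}\}.
\end{align*}
As $e^{1/5}<2$, we get $\E\{(W-C_1)e^{\lambda W}\}\le0$ for some constant $C_1$. Therefore $\Pb\{W\ge C_1+1\}\le C_1e^{-\lambda}$. The expectations are bounded because $W\le n^2$ and $m\le1+W$.

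(c) By (b) and Lemma \ref{l:1}, outside an event of probability $O(n^{-1/50})$ we have
\[
A_0,B_0\le n^{1/50},\qquad|A_1|,\ |B_1|,\ |\zeta-z|\le n^{-1/10}.
\]
On $[0,M]^2$, $M\ge1$, and for $|\zeta-z|\le\rho/2$, the expressions in (\ref{schur}) are Lipschitz in $(A,B,\zeta)$ with constant $CM^2$. On the exceptional event both logarithms in (\ref{typ}) are $O(\ell)$. $\square$

\medskip
For fixed $p$, relation (\ref{schur}) leads to the cavity equations of \cite{RP}. We need a uniqueness statement for two solutions on the same tree. Consider a law of $(g,h,\tilde g,\tilde h)\in[0,\infty)^4$ such that
\begin{equation}\label{rde}
(g,h,\tilde g,\tilde h)\overset d=\big(\Theta(a,b),\Theta(\tilde a,\tilde b)\big).
\end{equation}
Here $p(a,\tilde a)$ is the sum of $N_1$ copies of $(h,\tilde h)$, and $p(b,\tilde b)$ is the sum of $N_2$ copies of $(g,\tilde g)$. The numbers $N_1,N_2$ are Poisson with mean $p$, and all these variables are independent.

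\begin{lemma}\label{l:3}
If $0<\E g=\E h<\infty$ and $0<\E\tilde g=\E\tilde h<\infty$, then $g=\tilde g$ and $h=\tilde h$ almost surely.
\end{lemma}

\textit{Proof.} Realize (\ref{rde}) as an equality. Put $t=\E g/\E\tilde g$, $u=\min\{g,t\tilde g\}$ and $v=\max\{h,\tilde h/t\}$. Form $a_*$ and $b_*$ like $a$ and $b$ from the corresponding copies of $v$ and $u$, and let $(u_+,v_+)=\Theta(a_*,b_*)$. Then $a_*\ge\max\{a,\tilde a/t\}$ and $b_*\le\min\{b,t\tilde b\}$. By monotonicity of $\Theta$, we get $u_+\le u$ and $v_+\ge v$.

Let $k(x)=x/(1+x/p)$, and let $u',v'$ be copies of $u,v$ independent of everything else. Apply the Mecke formula for Poisson sums once to $a_*$ and once to $b_*$:
\[
\E k(v'u_+)=\E\frac{a_*b_*}{a_*b_*+|z|^2}=\E k(u'v_+).
\]
On the other hand, $\E k(v'u_+)\le\E k(v'u)=\E k(u'v)\le\E k(u'v_+)$. Since $k$ is strictly increasing and $\Pb\{v>0\}>0$, it follows that $u_+=u$ almost surely.

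On the event $N_1=0$, $N_2=2$ this says that two independent copies satisfy
\[
\min\{g_1,t\tilde g_1\}+\min\{g_2,t\tilde g_2\}=\min\{g_1+g_2,\,t\tilde g_1+t\tilde g_2\}.
\]
So $g-t\tilde g$ cannot take both signs with positive probability. Its mean is zero, hence $g=t\tilde g$. By symmetry $h=t\tilde h$. Substituting in (\ref{rde}) gives $t^2\tilde a\tilde b=\tilde a\tilde b$, and so $t=1$. $\square$

\begin{lemma}\label{l:4}
Fix $z\in K$, and put $m_*=(1-|z|^2)_+^{1/2}$. Let $g,h$ be taken at $\eta_n$ and $\tilde g,\tilde h$ at $\tilde\eta$.
\begin{enumerate}
\item[(a)] If $p\to\infty$, then $\E\langle|g-m_*|+|h-m_*|\rangle\to0$.
\item[(b)] If $p$ is fixed, then $\lim_{\tilde\eta\to0}\limsup_{n\to\infty}\E\langle|g-\tilde g|+|h-\tilde h|\rangle=0$.
\end{enumerate}
\end{lemma}

\textit{Proof.} For the moment let $\eta,\tilde\eta\in[\eta_n,1]$ be arbitrary, and let $\xi_j=(g_j,h_j,\tilde g_j,\tilde h_j)$. Take new independent variables $r_j^*,c_j^*$ distributed as $a_{12}$. Put
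\[
A^*=\eta+\sum_j(r_j^*)^2h_j,\qquad B^*=\eta+\sum_j(c_j^*)^2g_j,
\]
and define $\tilde A^*,\tilde B^*$ likewise. For a $1$-Lipschitz function $\chi$ with $|\chi|\le1$ set
\[
T_\chi=\E^*\chi\big(\Theta(A^*,B^*),\Theta(\tilde A^*,\tilde B^*)\big),\qquad R_\chi=\langle\chi(\xi)\rangle-T_\chi,
\]
where $\E^*$ averages over the new variables.

By symmetry, $\E R_\chi^2=\E\{(\chi(\xi_1)-T_\chi)R_\chi\}$. Use (\ref{rank}) and cut off the arguments of $\Theta$ at $n^{1/50}$, as in Lemma \ref{l:2}(c). This replaces $T_\chi,R_\chi$ by $T'_\chi,R'_\chi$ at the cost $O(n^{-1/50})$. At the same cost, Lemma \ref{l:2}(c) replaces $\chi(\xi_1)$ by $\chi(\Theta(A_0,B_0),\Theta(\tilde A_0,\tilde B_0))$. The $\E_1$-mean of the latter is exactly $T'_\chi$. Hence
\[
\E R_\chi^2=O(n^{-1/50}).
\]

Consider the grid of the $O(\ell^2)$ points $\eta_n(1+1/\ell)^k\le1$. Since $\eta g_j$ increases and $g_j/\eta$ decreases in $\eta$, all $g_j,h_j$ change by a factor of at most $1+1/\ell$ between neighbouring points. It is therefore enough to work on the grid. Fix a convergence determining sequence of functions $\chi$. Let $\Omega_n$ be the event that $W\le C$ and $|R_\chi|\le n^{-1/200}$ for all grid points $\eta,\tilde\eta$ and the first $\lfloor\ell\rfloor$ functions $\chi$. Then $\Pb\{\Omega_n\}\to1$.

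By Lemma \ref{l:2}(b) it suffices to prove the assertions, without the expectation, along arbitrary sequences of outcomes in $\Omega_n$. For any choice of grid points, the bound $W\le C$ lets us pass to a subsequence along which $\eta$ and $\tilde\eta$ converge, and the empirical law of the $\xi_j$ converges together with its first moments.

(a) By (\ref{e1}), $A^*$ and $B^*$ concentrate at $w=\eta+m$. So in the limit $g$ and $h$ are constant and equal to
\[
m=w/(w^2+|z|^2).
\]
If $w>0$, this implies $w^2+|z|^2=w/m\ge1$. Thus no limit point of $w$ lies in $(0,m_*)$. At the top of the grid $w\ge1-o(1)$, and $w$ changes by factors $1+o(1)$ along the grid. Therefore $\liminf w\ge m_*$ at $\eta_n$. For $\eta=0$ the limiting equation has only the solutions $0$ and $m_*$, so the limit is $m_*$.

(b) Let $\eta,\tilde\eta\to0$. The limit law solves (\ref{rde}), with $\E g=\E h$ and $\E\tilde g=\E\tilde h$. We must show that $g=\tilde g$ and $h=\tilde h$. This is trivial if both means vanish, and it follows from Lemma \ref{l:3} if both are positive.

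Suppose that one mean vanishes and the other equals $\mu>0$. Then some grid point between $\eta$ and $\tilde\eta$ has $m\to\mu/2$. Lemma \ref{l:3}, applied to this point and to the point where $m\to\mu$, gives a contradiction. $\square$

\medskip
Theorem \ref{t:3}, which is proved at the end of the paper, allows us to pass from $\eta_n$ to $0$. For $\varphi\in\mathcal C_\rho$, Girko's formula \cite{Gi} reads $\mathcal N_n[\varphi]=(2\pi)^{-1}\int_K\Delta\varphi\,L_0\,d^2z$. Put
\[
F_n=\frac1{2\pi}\int_K\Delta\varphi(z)\,L_{\eta_n}(z)\,d^2z.
\]

\begin{lemma}\label{l:5}
$\E|\mathcal N_n[\varphi]-F_n|=O(\ell^{26}n^{2/5})=o((n/p)^{1/2})$.
\end{lemma}

\textit{Proof.} Let $\eta=\eta_n$, and let $\sigma_j$ be the singular values of $Y$. If $\sigma_{\min}(Y)\ge e^{-\ell^{26}}$, then
\[
0\le L_\eta-L_0=\frac12\sum_j\log\Big(1+\frac{\eta^2}{\sigma_j^2}\Big)\le C\ell^{26}\sum_j\frac{\eta^2}{\sigma_j^2+\eta^2}=C\ell^{26}n\eta\,m,
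\]
and $\E m\le C$. By Theorem \ref{t:3}, the remaining pairs $(\cA,z)$ have measure $O(\ell^2/n)$. We have $|L_\eta|\le Cn\ell$. Also $\|L_0\|_{L^5(K)}\le Cn\ell$, because $L_0=\sum\log|\lambda_j-z|$ with $|\lambda_j|\le n$. By the H\"older inequality the remaining pairs contribute $O(n\ell(\ell^2/n)^{4/5})$. $\square$

\medskip
\textit{Proof of Theorem \ref{t:1}.} Let $\eta=\eta_n$ and $\kappa(z)=m_*^2/(m_*^2+|z|^2)=(1-|z|^2)_+$. We claim that
\begin{equation}\label{main}
\frac pn\Var\Big\{2L_\eta(z)-\kappa(z)\sum_{i,j}a_{ij}^2\Big\}
\end{equation}
is bounded uniformly in $z\in K$ and tends to zero for each $z$.

Put $w=\eta+m'$, $X=\sum(r_j^2-n^{-1})$ and $\hat X=\sum(c_j^2-n^{-1})$. Note that $p^2\E X^4\le C$. By Proposition \ref{p:1}, (\ref{schur}) and (\ref{typ}), the quantity (\ref{main}) is at most $2p\,\E\Xi^2+o(1)$, where
\[
\Xi=\log\frac{(w+\alpha)(w+\beta)+|z|^2}{w^2+|z|^2}-\kappa(z)(X+\hat X).
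\]
By Lemma \ref{l:2}(b) we may assume $w\le C$. Both the numerator and the denominator are at least $\rho^2$, so the logarithm is bounded in modulus by $C\log(1+|\alpha|+|\beta|)$. Write $\alpha=m_*X+\alpha_2$ and $\beta=m_*\hat X+\beta_2$. Then
\begin{equation}\label{dom}
p\,\Xi^2\le Cp\big(X^2+\hat X^2+\psi_0(\alpha_2)+\psi_0(\beta_2)\big).
\end{equation}
By (\ref{e1}), (\ref{rank}) and the Lipschitz bound for $\psi$,
\[
p\,\E\psi_0(\alpha_2)\le C\,\E\psi(h_1-m_*)+o(1).
\]
The right side is bounded uniformly in $z$ by Lemma \ref{l:2}. It tends to zero for each $z$. Indeed, $h_1\to m_*$ in probability by Lemma \ref{l:4}(a), and $\psi(h_1-m_*)\le C(1+\varrho)$ with $\E\varrho\to0$. The same holds for $\beta_2$.

Thus the right side of (\ref{dom}) is uniformly integrable. Moreover, $w\to m_*$ and $p^{1/2}(|\alpha_2|+|\beta_2|)\to0$ in probability, while $p^{1/2}X$ and $p^{1/2}\hat X$ are tight. Taylor's formula gives $p^{1/2}\Xi\to0$ in probability. This proves the claim.

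Now integrate over $z$. The Minkowski inequality and dominated convergence give
\begin{equation}\label{lin}
\frac pn\Var\Big\{F_n-I\sum_{i,j}a_{ij}^2\Big\}\to0,\qquad I=\frac1{4\pi}\int_{|z|<1}\Delta\varphi(z)(1-|z|^2)\,d^2z.
\end{equation}
By Green's formula, $I^2=V[\varphi]$. The variable $p\sum a_{ij}^2$ is the number of edges. It is binomial with variance $(1+o(1))np$, so $(p/n)^{1/2}(\sum a_{ij}^2)^\circ$ is asymptotically standard normal. Lemma \ref{l:5} completes the proof. $\square$

\medskip
\textit{Proof of Theorem \ref{t:2}.} Constants may now depend on $p$ and $\varphi$. Let $D_k$ be $F_n$ minus its analogue for the graph with vertex $k$ deleted. Then
\[
D_1=\frac1{4\pi}\int_K\Delta\varphi\,\log(AB+|\zeta|^2)\,d^2z,
\]
and $\E|D_1|^3\le C$ by (\ref{typ}) and $\E(A_0+B_0)\le C$.

We first show that for each $\varepsilon>0$ there is a bounded function $D_1^{\rm loc}$ of a neighbourhood of vertex $1$ of fixed radius, not depending on $n$, such that
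\begin{equation}\label{loc}
\limsup_{n\to\infty}\E|D_1-D_1^{\rm loc}|^2\le\varepsilon^2.
\end{equation}
By (\ref{typ}) we may replace the logarithm in $D_1$ by $\log(A_0B_0+|z|^2)$. Suppose that we further replace $\eta,g'_j,h'_j$ by nonnegative quantities that are close to them in the norm $\E\langle|\cdot|\rangle$. Then $A_0,B_0$ change little in $L^1$. The logarithm changes little in $L^2$, since it is uniformly continuous on compact sets and has bounded third moments. We make three such replacements.

First, replace $\eta_n$ by a small fixed $\tilde\eta$. This is allowed by Lemma \ref{l:4}(b), (\ref{rank}) and dominated convergence in $z$. Second, delete from $\cA'$ the edges at vertices of degree larger than $M$. If there are $N$ such vertices, the rank argument of (\ref{rank}) bounds the change by $CN/(n\tilde\eta)$, and $\E N/n$ is small for large $M$. Third, the Hermitization now has norm at most $M+\rho^{-1}$. So $g',h'$ can be approximated by polynomials in it, uniformly in $z$, and we take positive parts of their diagonal entries. The result is a local function. Truncating it at a large constant gives (\ref{loc}).

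The martingale differences of $F_n$ are
\[
M_k=\E\{D_k|\mathcal F_k\}-\E\{D_k|\mathcal F_{k-1}\}.
\]
Define $M_k^{\rm loc}$ in the same way from $D_k^{\rm loc}$. A conditional expectation given $\mathcal F_k$ is an average over an independent copy of the entries outside the first $k\times k$ block. Hence $\E(M_k^{\rm loc})^2$ and $\E(M_k^{\rm loc}M_l^{\rm loc})^2$ are expectations of bounded functions of the neighbourhoods of $k$ and $l$ in a union of at most five independent copies of the graph.

For $k/n\to x$, $l/n\to y$ and $k\ne l$, these neighbourhoods converge to two independent multitype Poisson Galton--Watson trees. The types record the copy, the direction of the edge and the position of the label relative to $k$ and $l$. So $\E(M_k^{\rm loc})^2$ converges to a function of $x$, and the covariance of $(M_k^{\rm loc})^2$ and $(M_l^{\rm loc})^2$ tends to zero. Consequently $n^{-1}\sum_k(M_k^{\rm loc})^2$ converges in $L^2$ to a constant.

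By (\ref{loc}), $\limsup n^{-1}\sum_k\E|M_k^2-(M_k^{\rm loc})^2|\le C\varepsilon$. Thus $n^{-1}\sum_kM_k^2$ converges in $L^1$ to a constant $V_p[\varphi]$. Since $\E|M_k|^3\le C$, we also have $n^{-1}\E\max_kM_k^2\to0$. These are the hypotheses of the martingale CLT \cite[Theorem 3.2]{HH}, so $n^{-1/2}F_n^\circ$ converges to $N(0,V_p[\varphi])$. Lemma \ref{l:5} transfers this to $\mathcal N_n^\circ[\varphi]$.

Finally, $V_p[\varphi]=\lim_nn^{-1}\Var F_n$, while (\ref{lin}) gives $(p/n)\Var F_n\to V[\varphi]$ along any sequence with $p\to\infty$ and $p\le n^{1/100}$. Letting $n$ grow fast enough with $p$, we obtain $pV_p[\varphi]\to V[\varphi]$. $\square$

\medskip
It remains to prove Theorem \ref{t:3}. From now on constants are absolute. As in \cite{RuV,RT,SSS}, we first show that almost null vectors are spread, and then test one row against such a vector. Level sets of null vectors were studied for related purposes in \cite{LL,FKS}. The additional step here is an iteration that reduces their size to $O(\ell^2)$.

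Put $s_0=\lfloor\ell^4\rfloor$ and $t=\ell^{21}$. Matrices of size at most $s_0$ with entries in $\{0,p^{-1/2}\}$ have at most $e^{\ell^8}$ eigenvalues in total. The exceptional set of Theorem \ref{t:3} is the $e^{-\ell^9}$-neighbourhood of these eigenvalues. Fix $z\in K$ outside it. We have $\|Y\|\le2n$, and every principal submatrix $Y_{TT}$ with $1\le|T|\le s_0$ has determinant at least $e^{-\ell^{13}}$ in modulus. Therefore
\begin{equation}\label{small}
\sigma_{\min}(Y_{TT})\ge e^{-\ell^{14}}.
\end{equation}
We say that a row \emph{meets} a set $T$ if the corresponding row of $\cA$ has a nonzero entry in a column of $T$. Let $Y^{(S)}$ be $Y$ without the rows and columns of $S$.

\begin{lemma}\label{l:6}
There is $\delta>0$ such that for $p\ge p_0$ the following hold with probability at least $1-e^{-\ell^3}$.
\begin{enumerate}
\item[(a)] If $|S|\le\ell^2$, $\|v\|=1$, and $\|Y^{(S)}v\|\le e^{-2t}$ or $\|v^TY^{(S)}\|\le e^{-2t}$, then $|v_j|\ge e^{-t}$ for at least $\delta n$ indices $j$.
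\item[(b)] If $|T|\ge\delta n$, then fewer than $\delta n/2$ rows fail to meet $T$.
\end{enumerate}
\end{lemma}

\textit{Proof.} Once $\delta$ is chosen, (b) fails with probability at most $4^ne^{-p\delta^2n/4}$, which is negligible for large $p_0$. For (a), by transposition and a union bound over $S$, it suffices to obtain the failure probability $2e^{-s_0}$ for right vectors and one set $S$. We drop $S$ from the notation, and put $T(\tau)=\{j:|v_j|\ge\tau\}$.

First, $|T(e^{-\ell^{20}})|>s_0$. Otherwise two consecutive sets among the nonempty sets $T(\tau_k)$, where $\tau_k=n^{-1}e^{-k\ell^{15}}$ and $0\le k\le s_0$, equal the same set $T$. Then $\|v_T\|\ge\tau_k$ and $\|Y_{TT}v_T\|\le n^3\tau_{k+1}$, contrary to (\ref{small}).

Suppose now that $|T(e^{-t})|<\delta n$. Among the thresholds $e^{-\ell^{20}}n^{-20k}$, $k\le2\ell^2$, there is a $\tau$ such that $T=T(\tau)$ and $T^+=T(\tau n^{-20})$ satisfy
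\[
s_0\le s:=|T|<\delta n,\qquad|T^+|\le(1+1/\ell)s.
\]
Each row in $T$ meets $T^+$, since otherwise the term $zv_i$ of $(Yv)_i$ could not be cancelled. Let $M$ be the submatrix of $\cA$ with columns in $T^+$ and rows outside $T^+$. The vector $x=v_{T^+}/\tau$ has $|x_j|\ge1$ on $T$ and $\|Mx\|_\infty\le n^{-18}$.

Choose rows $R$ of $M$ forming a basis of its row space with maximal Gram determinant. Then $|R|\le2s$, and these rows meet $T^+$. By Cramer's rule every row of $M$ is a combination of them with coefficients of modulus at most $1$. Using only $T$, $T^+$ and the rows $M_R$, select by a fixed rule a vector $\hat x$ with $|\hat x_j|\ge1$ on $T$ and $\|M_R\hat x\|_\infty\le n^{-18}$. Such a vector exists, and it satisfies
\begin{equation}\label{pass}
|(M\hat x)_i|<p^{-1/2}/2\qquad\text{for all }i.
\end{equation}

We bound the probability of this configuration for fixed $T,T^+,R$. Put $\lambda=\min\{1,2ps/n\}$. A row meets $T^+$ with probability at most $\lambda$. Given $\hat x$, a row of $M$ outside $R$ violates (\ref{pass}) with probability at least $c\lambda$, for an absolute $c>0$. To see this, condition on its entries outside a subset of $T$ of size $\min\{s,\lceil n/p\rceil\}$. The events that it has no nonzero entry in this subset, and that it has exactly one, both have probability at least $c\lambda$. If the first outcome satisfies (\ref{pass}), then all outcomes of the second kind violate it.

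There are at least $n/2$ such rows, and they are independent. Put $y=n\lambda/s=\min\{n/s,2p\}$. Summing over $T$, $T^+$ and $R$, we get at most
\[
\Big(\frac{en\lambda}s\Big)^s(n+1)^{s/\ell}\sum_{r\le2s}\frac{(n\lambda)^r}{r!}\,e^{-cn\lambda/2}\le\big(Cy^3e^{-cy/2}\big)^s.
\]
This is at most $e^{-s}$ if $1/\delta$ and $p_0$ are large. Summing over $s\ge s_0$ finishes the proof. $\square$

\medskip
For a real variable $X$ let $\mathcal Q(X)=\sup_x\Pb\{x\le X\le x+L\}$, where $L>0$ is fixed. Kesten's inequality \cite{Ke} implies that independent variables $X_j$ satisfy
\begin{equation}\label{kesten}
\mathcal Q\Big(\sum_jX_j\Big)\le\frac{C\max_j\mathcal Q(X_j)}{\big(\sum_j(1-\mathcal Q(X_j))\big)^{1/2}}.
\end{equation}

\begin{lemma}\label{l:7}
Let $x\in\mathbb C^n$, $0<\varepsilon\le\tau$, and let $T=\{j:|x_j|\ge\tau\}$ have at least $\delta n$ elements. Suppose that every disc of radius $\varepsilon$ contains $x_j$ for at most $qn$ indices $j\in T$. Then for each $i$,
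\[
\Pb\{\text{row $i$ meets $T$ and }|(Yx)_i|\le n^{-10}\varepsilon\}\le Cqp^{-1/2}.
\]
\end{lemma}

\textit{Proof.} Condition on the entries of the row outside $T'=T\setminus\{i\}$. Choose $\omega$ with $|\omega|=1$ such that $|\Re(\omega u)|\ge n^{-3}|u|$ for all the numbers $u=x_j$ and $u=x_j-x_k$. Put $y_j=\Re(\omega x_j)$ and $L=2p^{1/2}n^{-10}\varepsilon$. For $j\in T'$ we have $|y_j|>L$, and an interval of length $L$ contains at most $qn$ of these $y_j$. The event forces $\sum_{j\in T'}p^{1/2}a_{ij}y_j$ into a fixed interval of length $L$.

If $q\ge\delta/4$, apply (\ref{kesten}) to these summands, each of which has $\mathcal Q=1-p/n$.

If $q<\delta/4$, condition on the number $\nu\ge1$ of nonzero entries in $T'$. For $\nu\le n^{1/3}$, their positions may be replaced by independent uniform elements of $T'$ at the cost of a factor $2$. Each of the resulting $\nu$ summands has $\mathcal Q\le2q/\delta\le1/2$, so (\ref{kesten}) gives the bound $Cq\nu^{-1/2}$. It remains to note that $\E\{\nu^{-1/2}\mathbf 1_{\nu\ge1}\}\le Cp^{-1/2}$, that $\Pb\{\nu>n^{1/3}\}\le n^{-3}$, and that $q\ge1/n$. $\square$

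\medskip
\textit{Proof of Theorem \ref{t:3}.} We use the following observation. A compact absolutely convex set $\mathcal B\subset\mathbb C^n$ contains a vector $\hat x$, which we call \emph{generic}, such that
\begin{equation}\label{gen}
|\hat x_j|\ge n^{-3}|x_j|\qquad\text{for all }x\in\mathcal B\text{ and all }j.
\end{equation}
Indeed, let $x^{(j)}\in\mathcal B$ maximize $|x_j|$, and take $\hat x=n^{-1}\sum\omega_jx^{(j)}$ with independent uniform phases $\omega_j$. For each $j$, (\ref{gen}) fails with probability $O(n^{-2})$. We fix one generic vector for each $\mathcal B$.

Let $\mathcal G$ be the event of Lemma \ref{l:6}. Put $s=\lfloor\ell^2\rfloor$, let $J$ be the largest integer with $2^{-J}n\ge2s$, and set
\[
q_k=2^{-k},\qquad\tau_k=e^{-2t(J+1-k)},\qquad\varepsilon_k=e^{-(k+1)\ell^{24}}.
\]
For $0\le k\le J$, let $\mathcal L_k$ be the event that there is a vector $v$ with $\|v\|\le1$ and $\|Yv\|\le\varepsilon_k$, more than $q_kn$ of whose coordinates have modulus at least $\tau_k$ and lie in one disc of radius $\varepsilon_k$. The event $\mathcal L_0$ is empty. We claim that
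\begin{equation}\label{step}
\Pb\{(\mathcal G\cap\mathcal L_{k+1})\setminus\mathcal L_k\}\le n^22^{-s},\qquad 0\le k<J.
\end{equation}

For sets $S,R$ with $|S|=s$ and $|R|=s-1$, let $\mathcal W_S$ be the space of vectors constant on $S$. Let $Y_{R^c}$ be $Y$ without the rows $R$, and let $\hat x$ be the generic vector of
\[
\mathcal B=\{x\in\mathcal W_S:\ \|x\|\le1,\ \|Y_{R^c}x\|\le n^3\varepsilon_{k+1}\}.
\]
Let $\mathcal E(S,R)$ be the event that $\hat x$ satisfies the hypotheses of Lemma \ref{l:7} with parameters $\varepsilon_k,\tau_k,q_k$, and that the event of that lemma occurs for every $i\in R$. Since $\hat x$ does not depend on the rows $R$,
\begin{equation}\label{ESR}
\Pb\{\mathcal E(S,R)\}\le(Cq_kp^{-1/2})^{s-1}.
\end{equation}

Suppose that the event in (\ref{step}) occurs. Let $v$ witness $\mathcal L_{k+1}$, and let $S$ be any $s$-element subset of its exceptional coordinates. Put $T_v=\{j:|v_j|\ge\tau_{k+1}e^{-t}\}$. By Lemma \ref{l:6}(a), $|T_v|\ge\delta n$. Every row $j\in S$ meets $T_v$, because $|v_j|\ge\tau_{k+1}$ and $|(Yv)_j|\le\varepsilon_{k+1}$.

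We construct many sets $R$ for which $\mathcal E(S,R)$ holds. The space
\[
U=\{u:\ u^TYx=0\text{ for all }x\in\mathcal W_S\}
\]
has dimension at least $s-1$, and $u^TY$ is supported in $S$ for $u\in U$. Choose rows $i_1,\dots,i_{s-1}$ successively. At step $l$, take by a fixed rule a unit vector $u\in U$ vanishing at $i_1,\dots,i_{l-1}$. There are two cases.
\begin{itemize}
\item If $|u_j|\ge e^{-3t}$ for some $j\in S$, let $i_l$ be the first such $j$.
\item Otherwise $\|u_{S^c}\|\ge1/2$ and $\|u_{S^c}^TY^{(S)}\|\le n^2e^{-3t}$. By Lemma \ref{l:6}, at least $\delta n/2$ rows $i\notin S$ meet $T_v$ and have $|u_i|\ge e^{-t}/2$. Choose $i_l$ uniformly among them.
\end{itemize}
Let $R=\{i_1,\dots,i_{s-1}\}$. The chosen vectors $u$ give a triangular system of relations with pivots of modulus at least $e^{-3t}$. Back substitution yields
\[
\|Yx\|\le e^{4st}\|Y_{R^c}x\|,\qquad x\in\mathcal W_S.
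\]
In particular $\|Y\hat x\|\le n^{-10}\varepsilon_k$. Since $\mathcal L_k$ does not occur, $\hat x$ satisfies the disc condition of Lemma \ref{l:7}. The orthogonal projection of $v$ on $\mathcal W_S$ belongs to $\mathcal B$ and differs from $v$ by at most $2\varepsilon_{k+1}$ in each coordinate. So (\ref{gen}) gives $|\hat x_j|\ge\tau_k$ on $T_v$. All rows of $R$ meet $T_v$, and thus $\mathcal E(S,R)$ holds.

The procedure is determined by its uniform choices. It therefore produces a given set $R$ with probability at most
\[
w(S,R)=f!\,(2/\delta n)^f,\qquad f=|R\setminus S|.
\]
Hence $\sum_Rw(S,R)\mathbf 1_{\mathcal E(S,R)}\ge1$ for each admissible $S$. As $q_{k+1}n\ge2s$, there are at least $(q_k/4)^s\binom ns$ admissible sets $S$. On the other hand, $\sum_Rw(S,R)\le(4/\delta)^s$ for every $S$. Apply the Markov inequality to $\sum_{S,R}w(S,R)\mathbf 1_{\mathcal E(S,R)}$ and use (\ref{ESR}). The probability in (\ref{step}) is at most
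\[
\Big(\frac{16}{\delta q_k}\Big)^s(Cq_kp^{-1/2})^{s-1}\le n^2(C'p^{-1/2})^s.
\]
For large $p_0$ this proves (\ref{step}). Summing over $k$, we see that $\mathcal G\setminus\mathcal L_J$ has probability at least $1-n^{-2}$.

Finally, suppose that $\mathcal G\setminus\mathcal L_J$ occurs and $\sigma_{\min}(Y)\le\varepsilon_{J+1}$. Take unit vectors $u,v$ with $\|u^TY\|\le\varepsilon_{J+1}$ and $\|Yv\|\le\varepsilon_{J+1}$. By Lemma \ref{l:6}, at least $\delta n/2$ rows $i$ have $|u_i|\ge e^{-t}$ and meet $T_v=\{j:|v_j|\ge e^{-t}\}$. For any $i$, let $\hat x$ be the generic vector of
\[
\{x:\ \|x\|\le1,\ \|Y_{\{i\}^c}x\|\le\varepsilon_{J+1}\}.
\]
This vector does not depend on row $i$, and $|\hat x_j|\ge\tau_J$ on $T_v$ by (\ref{gen}). For each of the above rows, $\|Y\hat x\|\le3e^t\varepsilon_{J+1}\le n^{-10}\varepsilon_J$. So $\hat x$ satisfies the hypotheses of Lemma \ref{l:7} with parameters $\varepsilon_J,\tau_J,q_J$, and the event of that lemma occurs for row $i$.

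For fixed $i$ this has probability at most $Cq_J$. By the Markov inequality, it happens for $\delta n/2$ rows with probability at most $2Cq_J/\delta\le C'\ell^2/n$. Since $\varepsilon_{J+1}\ge e^{-\ell^{26}}$, Theorem \ref{t:3} follows. $\square$

\end{document}
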